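\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}

\title{\boldmath Light Mediators in Anomaly Free $U(1)_X$ Models:\\ General Solution and the Number of Higgs Doublets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all anomaly free $U(1)_X$ charge assignments that allow tree-level masses for the charged fermions and a CP violating CKM matrix, for any set of Higgs doublets and any sector of singlet fermions. With two doublets there are exactly eighteen families, and each of them can reproduce arbitrary masses and quark mixing. If the anomalies cancel per generation, exactly ten non-universal two-doublet models remain, up to hypercharge and $B-L$, while generic charges of this type need six doublets. We also solve the inverse problem. Given the mass and the coupling matrices of a light $X$ boson, we decide whether it has a renormalizable completion of this kind, find the least number of doublets, and obtain the optimal lower bound on its mass at bounded Yukawa couplings. These tree-level relations hold to all orders in the gauge coupling and the kinetic mixing. As consequences, a flavor violating dark photon needs at least three doublets, and only one two-doublet family has non-universal axial couplings without flavor changing neutral currents.
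\end{abstract}

\section{Introduction}

A gauge boson below the weak scale is one of the few renormalizable portals between the Standard Model (SM) and a dark sector. If its charges depend on the generation, the new symmetry forbids some of the Yukawa couplings, and the Higgs sector has to grow. Correia and Fajfer \cite{CF} studied this question for $U(1)_X$ models whose anomalies cancel within each generation. They argued that a single doublet forces universal charges, and they built a two-doublet model in which only the right-handed (RH) fermions of the second generation are charged. This provides a lower bound and one example. It does not tell us which other charges are possible, or how many doublets a given mediator needs.

The anomaly equations alone are now well understood \cite{BDS,Atlas,AGT1,AGT2}. Their combination with a renormalizable multi-doublet Yukawa sector has been classified for two doublets and a fixed fermion content. Starting from the textures of Ref.~\cite{FS}, the authors of Ref.~\cite{NOPS} found eleven models without new fermions. Ref.~\cite{OPS} found sixteen with two RH neutrinos and a type-I seesaw, and reports over two hundred cases with three RH neutrinos, which were too many to present. Both works test most of their textures against the quark data by numerical fits. Analytic solutions with three RH neutrinos and two identical generations appear in Ref.~\cite{Benavides} and, with applications to light mediators, in Ref.~\cite{PS}. It is also known that a light boson has suppressed axial couplings if there is only one doublet \cite{Kahn}.

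We assume only that (i) the theory is renormalizable and anomaly free, with rational charges; (ii) the new fermions are SM singlets, and the scalars are doublets or SM singlets; (iii) the charged fermion masses and the CKM matrix arise at tree level. The numbers of doublets and singlets are left free. Under these assumptions we obtain:
\begin{itemize}
\item[I.] the complete set of charge assignments for any given set of doublets;
\item[II.] its explicit form for two doublets, with a proof that every solution fits the fermion masses and the CKM matrix exactly;
\item[III.] all two-doublet models in the class of Ref.~\cite{CF}, and the sharp upper bound of six doublets for that class;
\item[IV.] the least number of doublets needed by a light boson of given mass and couplings;
\item[V.] the optimal lower bound on that mass when the Yukawa couplings are bounded.
\end{itemize}

Section~\ref{sec:gen} derives these results. Section~\ref{sec:DP} applies them to dark photons and $Z'$ bosons, and Section~\ref{sec:con} concludes. The singlet fermions are treated in the Appendix.

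\section{General properties of $U(1)_X$ with any number of Higgs doublets}\label{sec:gen}

The gauge group is $SM\otimes U(1)_X$, with electroweak couplings $g,g_Y$, a new coupling $g_X$ and a kinetic mixing $|\epsilon|<1$. The matter fields are:
\begin{itemize}
\item three generations $Q_i,u_{Ri},d_{Ri},L_i,e_{Ri}$, with $X$ charges $q_i,u_i,d_i,l_i,e_i$;
\item a finite number of RH fermions $\chi$ and of scalars $s$, all neutral under the SM;
\item $N$ doublets $\phi_I$ with $Y=\frac12$ and $X$ charges $h_I$, which form a set $\mathcal H$. Their neutral components have vacuum expectation values (vevs) $v_I/\sqrt2>0$, with $\sum_I v_I^2=v^2$. Doublets without a vev play no role and are not counted.
\end{itemize}
The Yukawa Lagrangian of the charged fermions is
\begin{equation}
-\mathcal L_Y=\sum_I\left(\overline Q\,\tilde\phi_I Y_I^U u_R+\overline Q\,\phi_I Y^D_I d_R+\overline L\,\phi_I Y^l_I e_R\right)+h.c.,
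\end{equation}
so that $M_f=\sum_I v_IY^f_I/\sqrt2$. The entry $(i,j)$ of $M_U$, $M_D$ or $M_l$ is allowed precisely when, respectively,
\begin{equation}\label{eq:allowed}
u_j-q_i\in\mathcal H,\qquad q_i-d_j\in\mathcal H,\qquad l_i-e_j\in\mathcal H .
\end{equation}
Let $H_f=M_fM_f^\dagger$. As in Ref.~\cite{NOPS}, we call an assignment \emph{viable} if its anomalies can be canceled and some choice of the allowed entries gives
\begin{equation}\label{eq:viable}
\det M_U\,\det M_D\,\det M_l\neq0,\qquad \det[H_U,H_D]\neq0 .
\end{equation}
The second condition is that for CP violation in the CKM matrix \cite{Jarlskog}. We identify models related by permutations of fields of the same type, by a rescaling of $X$, or by adding a multiple of $Y$ to $X$.

\paragraph{Anomalies}
A non-zero determinant contains a non-zero term. We can therefore label the RH fields so that all diagonal entries are allowed:
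\begin{equation}\label{eq:abc}
u_i=q_i+a_i,\qquad d_i=q_i-b_i,\qquad e_i=l_i-c_i,\qquad a,b,c\in\mathcal H^3 .
\end{equation}
With sums over the generations understood, the four anomalies that do not involve the $\chi$ fields become
\begin{align*}
SU(3)^2X:&\quad \textstyle\sum(2q-u-d)=\sum(b-a),\\
SU(2)^2X:&\quad \textstyle\sum(3q+l),\\
Y^2X:&\quad \textstyle\sum(q+3l-8u-2d-6e)=-3\sum(3q+l)+\sum(2b+6c-8a),\\
YX^2:&\quad \textstyle\sum(q^2-l^2-2u^2+d^2+e^2)=|b|^2+|c|^2-2|a|^2-2\,[\,q\cdot(2a+b)+l\cdot c\,].
\end{align*}
The terms quadratic in $q$ and $l$ have canceled. Writing
\begin{equation}\label{eq:kl}
q_i=q_0+k_i,\qquad l_i=-3q_0+\lambda_i,\qquad \min_i k_i=0,
\end{equation}
we find that the four anomalies vanish if and only if
\begin{gather}
\textstyle\sum a_i=\sum b_i=\sum c_i\equiv n,\label{eq:n}\\
\textstyle\sum\lambda_i=-3\sum k_i,\qquad \lambda\cdot c=\frac12\left(|b|^2+|c|^2\right)-|a|^2-k\cdot(2a+b).\label{eq:lin}
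\end{gather}
The parameter $q_0$ multiplies $3(B-L)$ and is free. The gravitational and cubic anomalies can always be canceled by singlets \cite{BDS,AGT1}, and Appendix~\ref{ap:chi} shows that four are enough.

\paragraph{Quark mixing requirement}
We say that a pair $\{i,j\}$ is a \emph{link} of the sector $f=U,D$ if some column of $M_f$ has allowed entries in both rows $i$ and $j$. Otherwise $(H_f)_{ij}=0$. There are at most six links, three per sector. We claim that, given Eq.~\eqref{eq:abc}, Eq.~\eqref{eq:viable} can be satisfied if and only if the two quark sectors together have
\begin{equation}\label{eq:crit}
\text{at least three links and at least three allowed off-diagonal entries.}
\end{equation}
The need for nine entries in total is familiar from texture studies, see e.g.\ Ref.~\cite{AFHM}.

Suppose first that there are at most two links. Either one generation decouples, so that $H_U$ and $H_D$ share an eigenvector, or the links lie on different pairs, and a rephasing of the $Q_i$ makes both matrices real. In both cases the $3\times3$ commutator is singular. If there are at most two off-diagonal entries the same alternative holds, now with real diagonal entries and a common rephasing of $Q_i,u_{Ri},d_{Ri}$.

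For the converse, all determinants in Eq.~\eqref{eq:viable} are polynomials in the real and imaginary parts of the allowed entries. It is thus enough to find one point where $\det[H_U,H_D]\neq0$, even with singular mass matrices. Put $H\equiv H_U$. In a basis where $H_D=\mathrm{diag}(\Delta_1,\Delta_2,\Delta_3)$,
\begin{equation}\label{eq:J}
\det[H,H_D]=2i\,(\Delta_2-\Delta_1)(\Delta_3-\Delta_2)(\Delta_1-\Delta_3)\,\mathrm{Im}(H_{12}H_{23}H_{31}).
\end{equation}
Up to the exchange of the two sectors there are two cases.

(a) $M_D$ has no allowed off-diagonal entry. We take the $\Delta_i$ distinct. The up sector has three links and at least three off-diagonal entries. If none of its columns is fully allowed, the links come from three different columns, and the phases of $H_{12},H_{23},H_{31}$ are independent. If one column is fully allowed, we fill it with positive numbers. Another column then has at least two allowed entries. Turning on exactly two of them adds a term of arbitrary phase to just one of $H_{12},H_{23},H_{31}$. Either way Eq.~\eqref{eq:J} can be made non-zero.

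(b) The up sector has at least two links and $M_D$ has an allowed off-diagonal entry, which we label $(1,2)$. By triangular factorization, $H_D$ can be any positive matrix that is block diagonal in $\{1,2\}\oplus\{3\}$. Let $G$ be the upper $2\times2$ block of $H$ and $\xi=(H_{13},H_{23})^\intercal$, and suppose that $\det(\xi,G\xi)\neq0$. Then there is an orthonormal basis $f=\xi/|\xi|$, $f'$ with $\beta\equiv f^\dagger Gf'>0$. Taking $(f\pm if')/\sqrt2$ as eigenvectors of $H_D$, the imaginary part in Eq.~\eqref{eq:J} equals $-\beta|\xi|^2/2\neq0$. It remains to choose a real $M_U$ for which
\begin{equation}\label{eq:xi}
\det(\xi,G\xi)=H_{12}(H_{13}^2-H_{23}^2)+(H_{22}-H_{11})H_{13}H_{23}
\end{equation}
does not vanish. Two links require two off-diagonal entries on different pairs. We keep only these and the diagonal, all positive. If they lie in different columns, exactly one of $H_{12},H_{13},H_{23}$ is zero, and it suffices to take $H_{11}\ne H_{22}$. If they lie in one column $\mu$, then $H=\mu\mu^\intercal+\mathrm{diag}(\eta_1,\eta_2,\eta_3)$ with two of the $\eta_i$ free. Eq.~\eqref{eq:xi} becomes $\mu_1\mu_2\mu_3^2(\eta_2-\eta_1)$, which can again be made non-zero. This proves the claim.

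\paragraph{General solution}
A link $\{i,j\}$ implies that $k_i-k_j$ is a difference of two elements of $\mathcal H$. Three links connect all generations, so $k$ belongs to a finite set. Moreover, condition \eqref{eq:crit} depends only on $k,a,b$. We have arrived at the following statement.

\medskip\noindent\textbf{Result I.} \emph{For any set $\mathcal H$, the viable assignments are exactly those of the form \eqref{eq:abc}, \eqref{eq:kl}, where $(k,a,b,c)$ runs over the finitely many solutions of \eqref{eq:n} and \eqref{eq:crit}, $q_0$ is any rational number, and $\lambda$ is any rational solution of the linear equations \eqref{eq:lin}. Each $(k,a,b,c)$ gives a two-parameter family if the $c_i$ are not all equal. Otherwise it gives a three-parameter family or no solution.}
\medskip

With one doublet we may set $\mathcal H=\{0\}$. Then $k=a=b=c=0$, and we recover the known combinations of $Y$, $B-L$ and $L_i-L_j$ \cite{ADN}.

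\subsection{Two Higgs doublets}

Two doublets of equal charge allow the same fermion charges as one. We therefore take $h_1\ne h_2$ and normalize $h_1=0$, $h_2=1$. Then $n\in\{0,1,2,3\}$. The map $X\to2Y-X$ exchanges the doublets and sends $n$ to $3-n$, so we use the remaining freedom to set $n\le1$. Linked generations differ in charge by at most one, which leaves
\begin{equation}
k=(0,0,0),\quad(0,0,1),\quad(0,1,1),\quad(0,1,2).
\end{equation}
Let $K=\sum k_i$. For $n=0$ the charges are vector-like, and Eq.~\eqref{eq:lin} reduces to $\sum\lambda_i=-3K$. For $n=1$ each of $a,b,c$ has a single non-zero entry. We take $c=(0,0,1)$ and define $k_U=k\cdot a$, $k_D=k\cdot b$. The solution of Eq.~\eqref{eq:lin} is
\begin{equation}\label{eq:lam}
\lambda_3=-2k_U-k_D,\qquad \lambda_{1,2}=\bar\lambda\pm z,\qquad \bar\lambda=\tfrac12(2k_U+k_D-3K),
\end{equation}
with $z$ free.

Generations with equal $k_i$ are linked in both sectors. By Eq.~\eqref{eq:allowed}, the levels $k_i=m$ and $k_j=m+1$ are linked in the up sector if some $u_R$ has charge $q_0+m+1$, and in the down sector if some $d_R$ has charge $q_0+m$. All these links are present for $n=0$. For $n=1$, the up link is lost exactly when $k_U=m+1$ and that level is singly occupied. The down link is lost exactly when $k_D=m$ and that level is singly occupied.

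For the first three patterns of $k$, one sector thus keeps all three links, and there are $1+4+4$ choices of $(k_U,k_D)$. For $k=(0,1,2)$ there are four possible links, of which at most one may be lost. This requires $k_U=0$ or $k_D=2$ and leaves five choices. Together with the four cases at $n=0$ we obtain the eighteen families of Table~\ref{tab}. They are inequivalent, since their normalized quark charges differ. Their viability follows from the next subsection.

\begin{table}[t]
\centering
\begin{tabular}{cccccc}
\hline
Family & $k$ & $(k_U,k_D)$ & $u-q_0$ & $d-q_0$ & $(\bar\lambda,\lambda_3)$\\
\hline
$V_1$ & $(0,0,0)$ & -- & $k$ & $k$ & $\sum\lambda_i=0$\\
$V_2$ & $(0,0,1)$ & -- & $k$ & $k$ & $\sum\lambda_i=-3$\\
$V_3$ & $(0,1,1)$ & -- & $k$ & $k$ & $\sum\lambda_i=-6$\\
$V_4$ & $(0,1,2)$ & -- & $k$ & $k$ & $\sum\lambda_i=-9$\\
\hline
$C_1$ & $(0,0,0)$ & $(0,0)$ & $(0,0,1)$ & $(-1,0,0)$ & $(0,0)$\\
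$C_2$ & $(0,0,1)$ & $(0,0)$ & $(0,1,1)$ & $(-1,0,1)$ & $(-3/2,0)$\\
$C_3$ & $(0,0,1)$ & $(1,1)$ & $(0,0,2)$ & $(0,0,0)$ & $(0,-3)$\\
$C_4$ & $(0,1,1)$ & $(0,0)$ & $(1,1,1)$ & $(-1,1,1)$ & $(-3,0)$\\
$C_5$ & $(0,1,1)$ & $(1,1)$ & $(0,1,2)$ & $(0,0,1)$ & $(-3/2,-3)$\\
$C_6$ & $(0,1,2)$ & $(0,0)$ & $(1,1,2)$ & $(-1,1,2)$ & $(-9/2,0)$\\
$C_7$ & $(0,1,2)$ & $(2,2)$ & $(0,1,3)$ & $(0,1,1)$ & $(-3/2,-6)$\\
\hline
$C_8$ & $(0,0,1)$ & $(0,1)$ & $(0,1,1)$ & $(0,0,0)$ & $(-1,-1)$\\
$C_9$ & $(0,0,1)$ & $(1,0)$ & $(0,0,2)$ & $(-1,0,1)$ & $(-1/2,-2)$\\
$C_{10}$ & $(0,1,1)$ & $(0,1)$ & $(1,1,1)$ & $(0,0,1)$ & $(-5/2,-1)$\\
$C_{11}$ & $(0,1,1)$ & $(1,0)$ & $(0,1,2)$ & $(-1,1,1)$ & $(-2,-2)$\\
$C_{12}$ & $(0,1,2)$ & $(0,2)$ & $(1,1,2)$ & $(0,1,1)$ & $(-7/2,-2)$\\
$C_{13}$ & $(0,1,2)$ & $(0,1)$ & $(1,1,2)$ & $(0,0,2)$ & $(-4,-1)$\\
$C_{14}$ & $(0,1,2)$ & $(1,2)$ & $(0,2,2)$ & $(0,1,1)$ & $(-5/2,-4)$\\
\hline
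\end{tabular}
\caption{\label{tab}All viable assignments for $(h_1,h_2)=(0,1)$. Here $q_i=q_0+k_i$ and $l_i=-3q_0+\lambda_i$, and the RH quark charges are listed in increasing order. In the vector-like families $V$ one has $e_i=l_i$. In the chiral families $C$ one has $e_i=l_i-\delta_{i3}$ and $\lambda_{1,2}=\bar\lambda\pm z$.}
\end{table}

The quark textures themselves belong to the catalog of global symmetries in Ref.~\cite{FS}. The eleven models of Ref.~\cite{NOPS} are the members of $V_1,\dots,V_4$ and $C_1,\dots,C_7$ that need no singlet fermions (Appendix~\ref{ap:none}). The ten quark textures of Ref.~\cite{OPS} are those of $V_1,\dots,V_4$, $C_1$ and $C_8,\dots,C_{12}$. The families $C_{13}$ and $C_{14}$ occur in neither list. Since the table is independent of the singlet sector, it also covers three or more RH neutrinos.

\subsection{Yukawa Lagrangian}

The quark masses and the CKM matrix determine the pair $(H_U,H_D)$ up to a common unitary transformation, and conversely. Given any positive pair, we first find a basis in which its entries vanish outside the links, and then factorize each matrix.

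If one sector has all three links, we take the eigenbasis of the other. For $k=(0,1,2)$, one matrix $H$ has the links $\{1,2\}$ and $\{2,3\}$, and the other matrix $H'$ has at least one of them, say $\{2,3\}$. Following the idea of the nearest-neighbor basis \cite{BLM}, we choose an eigenvector $f_1$ of $H'$, a unit vector $f_3$ orthogonal to $f_1$ and $Hf_1$, and $f_2$ orthogonal to $f_1$ and $f_3$. Then $H_{13}=H'_{12}=H'_{13}=0$. If $H'$ has the link $\{1,2\}$ instead, we exchange the labels $1$ and $3$.

Next we write $H_U=RR^\dagger$, with $R$ upper triangular and $R_{ii}>0$, so that
\begin{equation}
(H_U)_{13}=R_{13}R_{33},\qquad (H_U)_{23}=R_{23}R_{33},\qquad (H_U)_{12}=R_{12}R_{22}+R_{13}R_{23}^* .
\end{equation}
In every up-type texture of the table, $\{1,3\}$ is unlinked whenever $\{1,2\}$ is. Hence $R_{ij}$ vanishes on all unlinked pairs. With the ordering of the table, Eq.~\eqref{eq:allowed} allows the diagonal and every entry $(i,j)$, $i<j$, that belongs to a link, with a single exception. We can thus take $M_U=R$. The exception is $k=(0,1,1)$, $u-q_0=(0,1,2)$, where $(1,3)$ is forbidden but $(3,2)$ is allowed. There a unitary rotation of the last two columns removes $R_{13}$ without changing $H_U$.

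The reflection $k_i\to k_{\max}-k_i$, $d_j-q_0\to k_{\max}-(d_j-q_0)$ maps each down-type texture to one of the up-type textures, so $M_D$ is obtained in the same way. Finally, $M_l$ can be taken diagonal.

\medskip\noindent\textbf{Result II.} \emph{The viable models with two doublets of different charge form exactly the eighteen families of Table~\ref{tab}. Every member reproduces any non-zero charged fermion masses and any CKM matrix, for any $v_1,v_2>0$.}

\subsection{Cancellation per generation}

Applied to a single generation, the anomaly equations give the class considered in Ref.~\cite{CF},
\begin{equation}\label{eq:pergen}
u_i=q_i+r_i,\qquad d_i=q_i-r_i,\qquad l_i=-3q_i,\qquad e_i=l_i-r_i,
\end{equation}
with six free parameters $q_i,r_i$. Here $\lambda$ is a permutation of $-3k$. With one doublet $k=0$, and the charges are universal, as stated in Ref.~\cite{CF}. With two doublets and $n=1$, Eq.~\eqref{eq:lam} requires $2k_U+k_D$ to be a multiple of three. Since $|k_U-k_D|\le2$, this means $k_U=k_D$. Conversely, for $n=0$ or $k_U=k_D$, the choice $\lambda=-3k$ with $a=b=c$ has the form \eqref{eq:pergen}. Each of $V_1,\dots,V_4,C_1,\dots,C_7$ therefore contains one such model for each $q_0$, and only the one in $V_1$ is universal.

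For arbitrary $q_i,r_i$, the diagonal quark entries need the doublet charges $r_j$. The off-diagonal entries of $M_U$ and $M_D$ need $r_j+(q_j-q_i)$ and $r_j-(q_j-q_i)$, respectively. The set
\begin{equation}
\mathcal H=\{r_1,r_2,r_3\}\cup\{r_j+q_j-q_i:\ i<j\}
\end{equation}
allows diagonal $M_D,M_l$ and a triangular $M_U$, which fit any data. Generically the fifteen numbers $r_j$ and $r_j\pm(q_j-q_i)$, $i\neq j$, are distinct. Each of the three charges $r_j$ then supplies two quark entries, and any other charge supplies at most one. The nine entries demanded by \eqref{eq:crit} need six doublets.

\medskip\noindent\textbf{Result III.} \emph{If the anomalies cancel per generation, there are exactly ten non-universal two-doublet models, up to $Y$ and $B-L$. Six doublets suffice for every assignment in this class, and generic assignments need six.}
\medskip

The model of Ref.~\cite{CF} is $C_1$ at $q_0=z=0$, up to the sign of $X$.

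\subsection{Kinetic mixing and masses of gauge bosons}\label{sec:gauge}

We now pass from the charges to the physical boson $X_\mu$. For a neutral generator $S=S_3T_3+S_YY+S_XX$, the kinetic and mass terms define the quadratic forms
\begin{equation}
\mathcal K(S,S)=\frac{S_3^2}{g^2}+\frac{S_Y^2}{g_Y^2}+\frac{S_X^2}{g_X^2}-\frac{2\epsilon S_YS_X}{g_Yg_X},\qquad
\mathcal M(S,S)=\sum_Iv_I^2S(\phi_I^0)^2+\sum_sv_s^2S(s)^2 .
\end{equation}
A mass eigenstate enters the covariant derivative as $-iTX_\mu$, where $\mathcal K(T,T)=1$ and
\begin{equation}\label{eq:eig}
\mathcal M(S,T)=m_X^2\,\mathcal K(S,T)\quad\text{for all }S .
\end{equation}
We assume $0<m_X<m_W=gv/2$. With $\mathbb Q=T_3+Y$, we write
\begin{equation}
T=\alpha\,\mathbb Q+x,\qquad x=\gamma X+\rho Y,\qquad t_I\equiv T(\phi_I^0)=\gamma h_I+\rho/2,\qquad p_I\equiv v_I^2/v^2 .
\end{equation}
The choices $S=T_3$ and $S=T$ in Eq.~\eqref{eq:eig} give two exact sum rules, of the kind known from tree-level unitarity \cite{GHW}:
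\begin{equation}\label{eq:sum}
\sum_Ip_It_I=\tau\equiv-\frac{\alpha\,m_X^2}{2m_W^2},\qquad
m_X^2=v^2\sum_Ip_It_I^2+\sum_sv_s^2\,T(s)^2 .
\end{equation}
The choice $S=\mathbb Q$ gives $\mathcal K(\mathbb Q,T)=0$. Thus $e\mathbb Q$ and $T$ are orthonormal, where $e=gs_w=g_Yc_w$. Bessel's inequality for $T_3$ reads $\alpha^2\le g^2-e^2$. Equality holds only for $\gamma=0$, in which case $m_X^2=(g^2+g_Y^2)v^2/4>m_W^2$. Therefore
\begin{equation}\label{eq:alpha}
\gamma\neq0,\qquad |\alpha|<g\,c_w,\qquad v|\tau|=\frac{|\alpha|\,m_X^2}{g\,m_W}<m_X .
\end{equation}

Conversely, let $\alpha$ and $x$ obey Eq.~\eqref{eq:alpha}, and set
\begin{equation}
\mathcal K(Y,x)=-\alpha/e^2,\qquad \mathcal K(x,x)=1+\alpha^2/e^2 .
\end{equation}
Together with $\mathcal K(Y,Y)=1/g_Y^2$, this form is positive precisely when $\alpha^2<g^2c_w^2$. It thus corresponds to some $g_X$ and $|\epsilon|<1$. It satisfies $\mathcal K(\mathbb Q,T)=0$ and $\mathcal K(T,T)=1$. Since $\mathbb Q,T_3,T$ form a basis, Eq.~\eqref{eq:eig} holds as soon as the vevs obey Eq.~\eqref{eq:sum}.

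\subsection{Gauge interactions with fermions}\label{sec:ferm}

In a general flavor basis, $x$ acts through Hermitian matrices $x_Q,x_u,x_d,x_L,x_e$. Along with $\alpha$, they encode all vector and axial couplings, including the flavor violating ones. On triples of matrices $A=(A_U,A_D,A_l)$ we define
\begin{equation}
\mathcal DA=\left(A_Ux_u-x_QA_U,\ \ x_QA_D-A_Dx_d,\ \ x_LA_l-A_lx_e\right).
\end{equation}
This operator is Hermitian for $\langle A,A'\rangle=\sum_f\mathrm{Tr}\,A_f^\dagger A'_f$. Gauge invariance of $\mathcal L_Y$ is the statement $\mathcal DY_I=t_IY_I$. Let us decompose $M=(M_U,M_D,M_l)$ into eigenvectors,
\begin{equation}
M=\sum_{t\in\mathcal S}M_t,\qquad \mathcal DM_t=t\,M_t,\qquad M_t\ne0 .
\end{equation}
The set $\mathcal S$ is basis independent and is fixed by the physical masses and couplings. By the Vandermonde determinant, its size is
\begin{equation}
|\mathcal S|=\dim\,\mathrm{span}\{M,\mathcal DM,\mathcal D^2M,\dots\}.
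\end{equation}
For flavor diagonal couplings, $\mathcal S$ consists of the axial couplings $x_A^f=T(f_R)-T(f_L)$ of the up-type quarks, and of $-x_A^f$ for the down-type quarks and charged leptons.

In any model,
\begin{equation}\label{eq:Mt}
M_t=\frac1{\sqrt2}\sum_{I:\,t_I=t}v_IY_I ,
\end{equation}
so each $t\in\mathcal S$ needs its own doublet. Conversely, one doublet for each $t$, with $Y_t=\sqrt2M_t/v_t$, reproduces $M$. Its $X$ charge is a difference of fermion charges and is therefore rational.

\subsection{Scalar potential}\label{sec:pot}

We must still show that arbitrary vevs can be obtained without unwanted Goldstone bosons. For doublets of distinct rational charges, we shift and rescale $X$ so that $h_1=0$, the other $h_I$ are positive integers, and all fermion charges are integers. We introduce singlets $s_j$ of charge $j=1,\dots,J$, with $J$ large enough, and take
\begin{equation}
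V=\Big(\phi_1^\dagger\phi_1-\frac{v_1^2}2\Big)^2+\Big(|s_1|^2-\frac{w^2}2\Big)^2+\sum_{j\ge2}\Big|s_1s_{j-1}-\frac w{\sqrt2}s_j\Big|^2+\sum_{I\ge2}\Big|s_{h_I}\phi_1-\frac{w\,v_1}{\sqrt2\,v_I}\phi_I\Big|^2 .
\end{equation}
Each term may carry any positive coefficient. The potential is renormalizable, gauge invariant and non-negative. At $V=0$ the first two terms fix $|\phi_1|$ and $|s_1|$, and the others determine every remaining field in terms of $\phi_1$ and $s_1$. The minima thus form a single gauge orbit, with the prescribed $v_I$ and with all $v_s=w$. The same argument, applied to the linearized brackets, shows that the scalar mass matrix has exactly four zero modes. These are absorbed by $W^\pm$, $Z$ and $X$. By choosing $w$, the singlet term in Eq.~\eqref{eq:sum} can take any positive value.

\subsection{Parameter space}

Fix $g,g_Y,v$ and $M$. We call the data $(m_X,\alpha,x)$ with $0<m_X<m_W$ \emph{admissible} if $|\alpha|<gc_w$ and the eigenvalues of $x$ are $\gamma X+\rho Y$, where $\gamma\neq0$ and $X$ is a rational solution of the four mixed anomaly equations. These conditions are necessary.

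By Sections~\ref{sec:gauge}--\ref{sec:pot}, realizing admissible data with $N$ doublets is a moment problem. We need $N$ points $t_I$ of rational $X$ charge, which include $\mathcal S$, and probabilities $p_I>0$ with mean $\tau$. It is necessary that $v^2\sum p_It_I^2\le m_X^2$, and the strict inequality is sufficient.

Consider first $N=|\mathcal S|$. Positive weights with mean $\tau$ exist precisely when $\min\mathcal S<\tau<\max\mathcal S$ or $\mathcal S=\{\tau\}$. In that case let $t_-\le\tau\le t_+$ be the nearest elements of $\mathcal S$ on each side. Averaging $(t-t_+)(t-t_-)\ge0$ over $\mathcal S$ gives
\begin{equation}\label{eq:m0}
v^2\sum_I p_It_I^2\ \ge\ m_0^2\equiv v^2\left[\tau^2+(t_+-\tau)(\tau-t_-)\right].
\end{equation}
The distribution supported on $t_\pm$ attains this value. Mixing it with a small amount of a strictly positive distribution of mean $\tau$ comes arbitrarily close. If no positive weights with mean $\tau$ exist, we set $m_0=\infty$.

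If $m_X<m_0$, a further doublet is needed, and $\mathcal S\ne\{\tau\}$ by Eq.~\eqref{eq:alpha}. Take any positive distribution on $\mathcal S$ with mean $\bar t\ne\tau$. Add a doublet without Yukawa couplings at a point $t_*$ on the other side of $\tau$, and give $\mathcal S$ the total weight $(\tau-t_*)/(\bar t-t_*)$. The mean is then $\tau$. As $t_*\to\tau$ through points of rational charge, $v^2\sum p_It_I^2\to v^2\tau^2<m_X^2$. One further doublet is therefore always enough.

\medskip\noindent\textbf{Result IV.} \emph{A light boson occurs in a model of our class if and only if its data are admissible. The least number of doublets is}
\begin{equation}\label{eq:Nmin}
N_{\min}=\begin{cases}|\mathcal S|,& m_X>m_0,\\ |\mathcal S|+1,& m_X<m_0.\end{cases}
\end{equation}
At the single value $m_X=m_0$, $|\mathcal S|+1$ doublets still suffice, while a model with $|\mathcal S|$ doublets could have no vev for a charged singlet.

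\paragraph{Bounded Yukawa couplings}
Small vevs require large Yukawa couplings. Let us impose $\sum_{I:\,t_I=t}\|Y_I\|^2\le y^2$ for each $t$, with $y^2v^2>2\|M\|^2$. By Eq.~\eqref{eq:Mt} and the Cauchy--Schwarz inequality, the doublets at $t$ have a total squared vev of at least $\omega_t=2\|M_t\|^2/y^2$. After these weights are subtracted, a non-negative distribution remains, with total weight $v^2-\sum\omega_t$ and first moment $v^2\tau-\sum\omega_tt$. Its second moment is at least the square of the first divided by the total weight. Since $\sum\omega_tt^j=2\langle M,\mathcal D^jM\rangle/y^2$, Eq.~\eqref{eq:sum} implies
\begin{equation}\label{eq:bound}
m_X^2\ \ge\ \frac{2\|\mathcal DM\|^2}{y^2}+\frac{\left(y^2v^2\tau-2\langle M,\mathcal DM\rangle\right)^2}{y^2\left(y^2v^2-2\|M\|^2\right)} .
\end{equation}
To approach the bound, take $v_t^2=\omega_t$ and put the remaining weight on one doublet at the mean $t_*$ of the remainder. If $t_*\in\mathcal S$, this doublet can be merged with an existing one. Otherwise $t_*$ moves continuously when some $v_t$ is increased, and an arbitrarily small increase makes its charge rational.

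\medskip\noindent\textbf{Result V.} \emph{Every model with Yukawa couplings bounded by $y$ obeys Eq.~\eqref{eq:bound}. All admissible data that obey it strictly are realized by such a model, with at most $|\mathcal S|+1$ doublets.}
\medskip

For diagonal couplings the first term is $2\sum_f(m_fx_A^f)^2/y^2$, which has the form of the usual unitarity bound \cite{KSSV}. The second term is the additional mass required by the first sum rule in Eq.~\eqref{eq:sum}.

\section{Dark photons and $Z'$ gauge bosons}\label{sec:DP}

As in Ref.~\cite{CF}, we call $X_\mu$ a dark photon if its couplings to the charged fermions are purely vectorial, and a $Z'$ otherwise. We use the observed masses and mixing, and the following remark. If $x_Q$ commutes with $H_U$ and $H_D$, it is proportional to the identity. Otherwise it would have a simple eigenvalue, whose eigenvector would be shared by $H_U$ and $H_D$, contrary to Eq.~\eqref{eq:viable}.

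\paragraph{Dark photons}
With one doublet, Eq.~\eqref{eq:sum} gives $\mathcal S=\{\tau\}$. All axial couplings then have modulus $|\alpha|m_X^2/2m_W^2$, which is the exact form of the suppression found in Ref.~\cite{Kahn}.

For a dark photon, $\mathcal D$ acts in the mass basis of each sector as a commutator with a Hermitian matrix, and $M$ is positive. It follows that $M_t^\dagger=M_{-t}$ and that $M_t$ is traceless for $t\ne0$. Hence $\mathcal S=-\mathcal S$ and $0\in\mathcal S$, so $|\mathcal S|$ is odd. If $\mathcal S=\{0\}$, the couplings are flavor diagonal and $x_Q$ is universal. The $SU(2)^2X$ anomaly then makes $T$ a combination of $\mathbb Q$ and the $B-3L_i$. \emph{Every other dark photon, and in particular every flavor violating one, needs at least three doublets.} In the seventeen families other than $V_1$, both doublets contribute to the quark mass matrices, so the boson is a $Z'$ for any kinetic mixing.

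\paragraph{$Z'$ bosons without flavor changing currents}
For two doublets, put $p=v_2^2/v^2$. Eq.~\eqref{eq:sum} gives the exact couplings and a mass bound for all of Table~\ref{tab}:
\begin{equation}\label{eq:T2}
T=\alpha\,\mathbb Q+\gamma X+2(\tau-\gamma p)Y,\qquad m_X^2\ge v^2\left[\tau^2+\gamma^2p(1-p)\right].
\end{equation}
Suppose that all couplings to charged fermions are flavor diagonal. The remark above gives $k=0$, which leaves $V_1$ and $C_1$. Each mass eigenstate now receives its mass from a single doublet, and by Eq.~\eqref{eq:n} exactly $n$ states in each sector use $\phi_2$. The axial couplings of $V_1$ are therefore universal. In $C_1$ they are not, and diagonal couplings are possible because all quark entries are allowed. \emph{Up to $Y$, $B-L$ and one lepton number difference, the charges of Ref.~\cite{CF} are thus the only two-doublet assignment with non-universal, flavor conserving axial couplings.} No assumption about cancellation per generation or about the left-handed charges was needed.

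\paragraph{Neutrino couplings}
Eq.~\eqref{eq:T2} gives $T(\nu_i)=\gamma(l_i+p)-\tau$. These couplings can all vanish only if the $l_i$ are equal. Among the chiral families this selects $C_1$, $C_8$ and $C_{11}$ at $z=0$, with the vevs tuned to $p=3q_0-\lambda_3+\tau/\gamma$.

As a last example, consider a boson that couples to $c_R$, $s_R$ and $\mu_R$ with the charges of Ref.~\cite{CF}, and to no other SM fermion. It has $\alpha=\tau=0$ and $\mathcal S=\{0,\gamma\}$. Since $\tau$ is an endpoint of $\mathcal S$, Eq.~\eqref{eq:Nmin} shows that this boson needs exactly three doublets, although its charge assignment needs only two.

\section{Conclusions}\label{sec:con}

Once all charged fermions are massive at tree level, the mixed anomaly equations become linear in the left-handed charges, and CP violation becomes a counting condition. This determines the viable $U(1)_X$ charges for any set of doublets and any singlet sector. For two doublets there are eighteen families, all of which fit the charged fermion masses and the CKM matrix exactly. For a light mediator, the lower bound of two doublets is replaced by the exact number \eqref{eq:Nmin}, which can be computed from its mass and couplings.

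These are tree-level statements about theoretical consistency. For three or more doublets, Result~I guarantees non-zero masses and CP violation, but not their measured values. The completions used for Results~IV and~V establish existence and may contain many singlet scalars, some of them light. We have not imposed flavor, collider or cosmological constraints. Table~\ref{tab} and Eq.~\eqref{eq:T2} give the complete list of two-doublet charges and $X$ couplings to which such constraints should be applied.

\appendix
\section{Appendix}

\subsection{The singlet fermions and neutrino masses}\label{ap:chi}

The gravitational and cubic anomalies require the singlet charges $\chi_j$ to satisfy
\begin{equation}
\sum_j\chi_j^m=A_m\equiv\sum_i\left(6q_i^m+2l_i^m-3u_i^m-3d_i^m-e_i^m\right),\qquad m=1,3 .
\end{equation}
For $A_1\ne0$, the four charges $\frac23A_1\pm\zeta$ and $-\frac16A_1\pm\zeta'$ have the correct sum, and their cubes add up to $\frac7{12}A_1^3+A_1(4\zeta^2-\zeta'^2)$. For $A_1=0$, the charges $\frac12\pm\zeta$ and $-\frac12\pm\zeta'$ give $3(\zeta^2-\zeta'^2)$. Every rational number is a difference of two rational squares, so four singlets always suffice. Ref.~\cite{AGT1}, working with integer charges, needs five. Here the singlet charges may be fractions of the unit in which the SM charges are integers.

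Three are not always enough, even with two doublets. The point $q_0=-5/9$, $z=13/6$ of $C_{10}$ has $l=(4/3,-3,2/3)$, $A_1=0$ and $A_3=-24$. Three charges of zero sum would then have product $-8$. After rescaling they would be pairwise coprime non-zero integers whose product is a cube. Each would be a cube, contradicting Fermat's theorem for exponent three.

The two pairs of singlets obtain Dirac masses from the scalars $s_j$ of Section~\ref{sec:pot}. Neutrino masses impose no further condition. One can add three RH neutrinos of charges $l_i+h_1$ and three singlets of the opposite charges, which leaves the anomalies unchanged. For large enough $J$ all their Majorana entries are allowed, and the type-I seesaw gives any non-singular light neutrino mass matrix.

\subsection{Models without singlet fermions}\label{ap:none}

As a check we recover the count of Ref.~\cite{NOPS} by imposing $A_1=A_3=0$. In the $V$ families $A_m=\sum l_i^m$. In the $C$ families put $\hat l=(l_1,l_2,l_3+1)$, $\delta=k_U-k_D$ and $\sigma=2q_0+k_U+k_D$. The quarks contribute $-9\sigma(1+\delta)$ to $A_3$, and the leptons contribute $\sum\hat l_i^3-6l_3$. Since $l_3=-(3\sigma+\delta)/2$,
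\begin{equation}
A_1=\sum_i\hat l_i,\qquad A_3=\sum_i\hat l_i^3+3\delta(1-3\sigma).
\end{equation}
The $V$ families have the solutions $l=(z,-z,0)$. In the $C$ families, $A_1=0$ fixes $q_0=(1-3K)/9$, and $A_3=0$ becomes $\hat l_1\hat l_2\hat l_3=-\delta(1-3\sigma)$. For $\delta=0$ it is solved by choosing $z$ so that $\hat l_1=0$. For $\delta\neq0$ it requires
\begin{equation}
4z^2=\hat l_3^2+\frac{4\delta(1-3\sigma)}{\hat l_3}=\frac{40}9,\ \ \frac{73}9,\ \ -\frac{19}{45},\ \ \frac{76}9,\ \ \frac{53}{45},\ \ \frac{19}9,\ \ -\frac{287}9
\end{equation}
for $C_8,\dots,C_{14}$, respectively. None of these is a rational square. Exactly eleven families therefore contain models without singlet fermions, and the other seven require them.

\end{document}
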